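\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The Law of the Clusters Carrying an Extreme Level Set\\ in Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cortines, Hartung and Louidor showed that an extreme level set of branching Brownian motion is carried by a few atypically large clusters. We determine how large and how few. The rescaled size of the cluster of a typical particle converges to a multiple of $\bfe\,\rme^{-\bfg^2/2}$, with $\bfe$ exponential and $\bfg$ Gaussian. This turns both inequalities in their theorem into explicit almost sure limits. The same law holds at time $t$ for level sets of depth up to $o(\sqrt t)$, and we find the law that replaces it at depth of order $\sqrt t$. We also give the limit law of the least number of clusters that carry a given fraction of a level set.
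\end{abstract}

\section{Introduction and Results}
\subsection{Setup and state of the art}
This paper sharpens the main theorem of Cortines, Hartung and Louidor~\cite{CHL21} on the extreme level sets of branching Brownian motion (BBM). We begin with the model and with what is known.

In a standard BBM, started from one particle at the origin, particles move as Brownian motions and split in two at rate $1$. Write $L_t$ for the population at time $t$, $h(x)$ for the height of $x\in L_t$, $x_s$ for its ancestor at time $s$, and $(\cF_t)$ for the natural filtration. The genealogical distance $\rmd(x,x')$ between $x,x'\in L_t$ is the time elapsed since their lines of descent split. For $x\in L_t$ put
\[
\ell_t:=\tfrac{3}{2\sqrt2}\log(t\vee1),\qquad \bar h(x):=h(x)-\sqrt2\,t,\qquad \wh h(x):=\bar h(x)+\ell_t ,
\]
and let $\wh h^*_t:=\max_{x\in L_t}\wh h(x)$ and $\cE_t:=\sum_{x\in L_t}\delta_{\wh h(x)}$. Almost surely $\max_{L_t}\bar h\to-\infty$, and the derivative martingale $Z_t:=-C_\diamond\sum_{x\in L_t}\bar h(x)\rme^{\sqrt2\bar h(x)}$ tends to a limit $Z\in(0,\infty)$. By Bramson~\cite{Bram} and Lalley and Sellke~\cite{LS}, the constant $C_\diamond>0$ can be chosen so that
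\begin{equation}\label{e:LS}
(\wh h^*_t,Z)\Longrightarrow(\wh h^*_\infty,Z),\qquad
\bbP\big(\wh h^*_\infty\le u\,\big|\,Z\big)=\exp\big(-Z\rme^{-\sqrt2u}/\sqrt2\big).
\end{equation}

Fix $r_t$ with $r_t\to\infty$ and $t-r_t\to\infty$. The classes of the equivalence relation $\rmd(x,x')<r_t$ on $L_t$ are the \emph{clusters}, and the highest particle of a cluster is its \emph{tip}. A cluster is recorded as a pair $(u,\cC)$, where $u$ is the value of $\wh h$ at the tip and $\cC$ is the point measure of heights relative to the tip. By~\cite{ABBS,ABK}, the process of these pairs converges in law to a process $\wh\cE$ which, given $Z$, is Poisson with intensity $Z\rme^{-\sqrt2u}\rmd u\otimes\nu$. The probability measure $\nu$ is the \emph{cluster distribution}. Accordingly $\cE_t$ converges to $\cE:=\sum_{(u,\cC)\in\wh\cE}\cC(\cdot-u)$. We abbreviate
\[
|\cC|_v:=\cC([-v,0]),\qquad D(v):=v\rme^{\sqrt2v}.
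\]

Proposition~1.5 of~\cite{CHL19} states that for $\cC\sim\nu$ and some $C_\star>0$,
\begin{equation}\label{e:mom}
\bbE|\cC|_v\sim C_\star\rme^{\sqrt2v}\ \text{ as }v\to\infty,\qquad
\bbE|\cC|_v^2\le C(v+1)\rme^{2\sqrt2v}\ \text{ for }v\ge0 .
\end{equation}
From this it was deduced there that
\begin{equation}\label{e:LLN}
\cE([-v,\infty))/D(v)\longrightarrow C_\star Z\qquad\text{as }v\to\infty
\end{equation}
in probability. Hartung, Louidor and Wu~\cite[Theorem~1.1]{HLW24} proved that~\eqref{e:LLN} holds almost surely. Mytnik, Roquejoffre and Ryzhik~\cite{MRR} showed that $C_\star C_\diamond=\pi^{-1/2}$ and that the fluctuations in~\eqref{e:LLN} are $1$-stable. At finite times, Flath~\cite[Theorem~1.1]{Flath} proved a law of large numbers at all sublinear depths. The case we need is
\begin{equation}\label{e:Flath}
\frac{\cE_t([-v,\infty))}{D(v)\rme^{-v^2/(2t)}}\overset{\bbP}{\longrightarrow}C_\star Z
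\qquad\text{as }t,v\to\infty\text{ with }v=O(\sqrt t).
\end{equation}

The question in~\cite{CHL21} is which clusters supply these points. A pair $(u,\cC)$ with $u\ge-v$ places $|\cC|_{v+u}$ points in $[-v,\infty)$. It is called \emph{$\delta$-fat} if $|\cC|_{v+u}>\delta D(v+u)$. For $\alpha\in(0,1]$ and $\delta\ge0$ define
\[
Q_v(\alpha,\delta):=\sum_{(u,\cC)\in\wh\cE}|\cC|_{v+u}1_{\{u\ge-\alpha v,\ (u,\cC)\text{ is $\delta$-fat}\}},
\qquad
P_v(\alpha,\delta):=\sum_{(u,\cC)\in\wh\cE}1_{\{u\ge-\alpha v,\ (u,\cC)\text{ is $\delta$-fat}\}} .
\]
Every cluster is $0$-fat. Theorem~1.2 of~\cite{CHL21} says that for each $\epsilon>0$ there is $\delta>0$ such that, for $\alpha\in(0,1)$ and with probability tending to one,
\begin{equation}\label{e:old}
\frac{Q_v(\alpha,\delta)}{Q_v(\alpha,0)}\ge1-\epsilon,
\qquad
\frac{P_v(\alpha,\delta)}{P_v(\alpha,0)}<\frac{C}{\delta(1-\alpha)v}.
\end{equation}
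The same is true at time $t$, provided that $t\to\infty$ before $v\to\infty$.

The closest later work is by Hartung, Louidor and Wu~\cite{HLW25}. They prove that the measures $v\,\bbP(|\cC|_v/D(v)\in\cdot)$ converge to a measure $\Gamma$ on $(0,\infty)$, and that
\begin{equation}\label{e:HLW}
\Gamma((\delta,\infty))=O\big(\log^{5/2}(1/\delta)\big)\ \text{ as }\delta\to0,\qquad
\Gamma((\delta,\infty))=O(\delta^{-2})\ \text{ as }\delta\to\infty .
\end{equation}
To our knowledge, no closed form for $\Gamma$ was known, and cluster sizes had not been described when $v$ grows with $t$.

\subsection{New results}
Let $\bfe$ be a standard exponential variable and $\bfg$ an independent standard Gaussian. Set
\[
\kappa:=\sqrt2\,C_\star,\qquad Y_\lambda:=\kappa\,\bfe\,\rme^{-\lambda^2\bfg^2/2},\qquad Y:=Y_1 .
\]
The substitution $s=\rme^{\bfg^2/2}$, followed in the second line by an integration by parts, gives
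\begin{align*}
\Phi(\delta)&:=\bbP(Y>\delta)=\frac1{\sqrt\pi}\int_1^\infty\frac{\rme^{-\delta s/\kappa}}{s^2\sqrt{\log s}}\,\rmd s,\\
\Lambda(\delta)&:=C_\star\,\bbE\big(Y^{-1};\,Y>\delta\big)=\sqrt{\frac2\pi}\int_1^\infty\rme^{-\delta s/\kappa}\,\frac{\sqrt{\log s}}{s}\,\rmd s .
\end{align*}
Our first result says that the two variables $\bfe$ and $\bfg$ determine the whole profile of a fat cluster.

\begin{prop}\label{p:main}
Let $\cC\sim\nu$, let $\lambda_1,\dots,\lambda_d>0$ and let $\phi:\bbR^d\to\bbR$ be bounded and continuous. As $v\to\infty$,
\begin{equation}\label{e:profile}
\rme^{-\sqrt2v}\,\bbE\bigg[|\cC|_v\,\phi\bigg(\frac{|\cC|_{\lambda_1v}}{D(\lambda_1v)},\dots,\frac{|\cC|_{\lambda_dv}}{D(\lambda_dv)}\bigg)\bigg]
\longrightarrow C_\star\,\bbE\,\phi(Y_{\lambda_1},\dots,Y_{\lambda_d}).
\end{equation}
In particular, for every $\delta>0$,
\begin{equation}\label{e:tail}
\rme^{-\sqrt2v}\,\bbE\big(|\cC|_v;\,|\cC|_v>\delta D(v)\big)\to C_\star\Phi(\delta),
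\qquad
v\,\bbP\big(|\cC|_v>\delta D(v)\big)\to\Lambda(\delta).
\end{equation}
\end{prop}

Thus $\Gamma((\delta,\infty))=\Lambda(\delta)$. The formula for $\Lambda$ shows that neither bound in~\eqref{e:HLW} is sharp:
\[
\Lambda(\delta)\sim\tfrac23\sqrt{\tfrac2\pi}\,\log^{3/2}(1/\delta)\ \text{ as }\delta\to0,
\qquad
\Lambda(\delta)\sim\tfrac1{\sqrt2}\,(\kappa/\delta)^{3/2}\rme^{-\delta/\kappa}\ \text{ as }\delta\to\infty .
\]
The proposition leads to the exact form of~\eqref{e:old}.

\begin{thm}\label{t:as}
Let $\delta>0$. Almost surely, as $v\to\infty$,
\begin{equation}\label{e:as}
\frac{Q_v(\alpha,\delta)}{Q_v(\alpha,0)}\longrightarrow\Phi(\delta),
\qquad\qquad
v\,\frac{P_v(\alpha,\delta)}{P_v(\alpha,0)}\longrightarrow\frac{\Lambda(\delta)}{1-\alpha},
\end{equation}
for any fixed $\alpha\in(0,1]$ in the first limit and any fixed $\alpha\in(0,1)$ in the second.
\end{thm}

Next we let the depth $v=v_t$ tend to infinity together with $t$. We consider two regimes:
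\begin{itemize}
\item[(a)] $v^2=o\big(r_t\wedge(t-r_t)\big)$, in which case we set $T=T'=\infty$;
\item[(b)] $r_t/v^2\to T$ and $t/v^2\to T'$, where $0<T<T'\le\infty$.
\end{itemize}
For $r_t=t/2$ these are $v=o(\sqrt t)$ and $v\sim c\sqrt t$. Given $x\in L_t$ with $\wh h(x)\ge-v$, let $x^*$ be the tip of its cluster and $N(x)$ the number of particles of that cluster with $\wh h\ge-v$. Set
\[
\chi_t(x):=\bigg(-\frac{\wh h(x^*)}{v},\ \frac{\rmd(x,x^*)}{v^2},\ \frac{N(x)}{D\big(v+\wh h(x^*)\big)}\bigg).
\]
To describe the limit, take a Bessel-3 bridge from $1$ to $0$ of duration $T'$, independent of $\bfe$. When $T'=\infty$ this means a Bessel-3 process started from $1$. Let $I$ be its minimum up to time $T$, attained at time $\Theta$, and let
\[
\mu:=\text{the law of }\Big(I,\ \Theta,\ \kappa\,\bfe\,\rme^{-(1-I)^2/(2\Theta)}\Big).
\]

\begin{thm}\label{t:fin}
Suppose that $v=v_t\to\infty$ and that {\rm(a)} or {\rm(b)} holds. For every bounded continuous $\phi:\bbR^3\to\bbR$, as $t\to\infty$,
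\[
\frac1{\cE_t([-v,\infty))}\sum_{x\in L_t:\ \wh h(x)\ge-v}\phi(\chi_t(x))\ \overset{\bbP}{\longrightarrow}\ \int\phi\,\rmd\mu .
\]
In case {\rm(a)}, $\mu$ is the law of $(I,(1-I)^2/\bfg^2,Y)$, with $I$ uniform on $(0,1)$ and independent of $(\bfe,\bfg)$.
\end{thm}

In particular, the time-$t$ version of the first limit in~\eqref{e:as} holds in probability throughout regime~(a). In regime~(b) the law $\mu$ is different, since $\Theta\le T$. We do not prove a version of the second limit in~\eqref{e:as} with growing $v$.

Finally, Corollary~1.3 of~\cite{CHL21} says that an arbitrarily small proportion of the clusters carries almost all of the level set. We find the optimal number. Let $\xi_1(v)\ge\xi_2(v)\ge\cdots$ be the ranked values of $|\cC|_{v+u}$ over $(u,\cC)\in\wh\cE$. Let $K_\alpha(v)$ be the least $k$ with $\xi_1(v)+\dots+\xi_k(v)\ge\alpha\,\cE([-v,\infty))$. Let $\cR$ be independent of $Z$ and $1$-stable, with $\bbE\rme^{-\lambda\cR}=\rme^{\lambda\log\lambda}$.

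\begin{thm}\label{t:rank}
If $k=k_v\to\infty$ and $k=o(\rme^{\sqrt2v})$, then $k\,\xi_k(v)\rme^{-\sqrt2v}\to C_\star Z/\sqrt2$ in probability as $v\to\infty$. Moreover, there are $C_1,C_2\in(0,\infty)$ such that for every $\alpha\in(0,1)$,
\[
\frac{K_\alpha(v)}{v^{2\alpha}\rme^{\sqrt2\alpha v}}\ \Longrightarrow\ C_1(1-\alpha)^2(C_2Z)^\alpha\,\rme^{-(1-\alpha)\cR}.
\]
\end{thm}

\subsection{Proof idea and heuristic picture}
In~\cite{CHL19,CHL21,HLW25} a cluster is explored from its tip. From there fatness is a rare event, and it has to be studied under the conditioning that the root is the maximum. We move the root to a typical particle of the cluster instead. An exact identity (Lemma~\ref{l:root}) shows that this removes the conditioning. Backwards in time, the ancestor of the new root moves as a Brownian motion until it reaches a height $a$, chosen according to Lebesgue measure. It then descends as a Bessel-3 process. Free BBMs branch off along the way.

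For a root at depth $v$ below the tip we have $a\approx v$, so the peak is reached at a time $\theta\approx v^2/\bfg^2$. Only the BBMs born within $O(1)$ of this time matter. Let $q$ be the sum of their derivative martingale limits, weighted by their starting heights. Let $u$ be the height of the tip relative to the peak, after the logarithmic correction. By~\eqref{e:Flath},
\[
|\cC|_v\approx C_\star\,q\,\rme^{-\sqrt2u}\,D(v)\,\rme^{-v^2/(2\theta)} .
\]
The law of $q$ is complicated, but it cancels: by~\eqref{e:LS}, the variable $q\rme^{-\sqrt2u}/\sqrt2$ is standard exponential whatever the value of $q$. This gives $Y$.

At finite times the ancestral path is a Bessel bridge, and the same argument applies at its peak. In both settings the total mass is already known, from~\eqref{e:mom} or~\eqref{e:Flath}, so lower bounds suffice. Theorem~\ref{t:rank} is proved separately. It combines the fluctuation theorem of~\cite{MRR} with the observation that the contributions of the clusters are i.i.d., with a law that does not depend on $v$.

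Several ingredients come from earlier work. The role of genealogical distances of order $v^2$ was found in~\cite{CHL21}. The joint limit of the maximum and the level sets at depth $\sqrt t$ is used for fat clusters in~\cite{HLW25}. Our starting description of $\nu$ is that of~\cite{ABBS}, where the same exponential variable appears in the process seen from the maximum. The path measure in that description is a one-sided form of the penalisation measure of Najnudel, Roynette and Yor~\cite{NRY}, and its Markov property~\eqref{e:Markov} is known from their work. Changing the root is a mass transport argument of the kind familiar from Palm theory.

\subsection*{Remainder of the paper}
Section~\ref{s:2} contains the change of root and the analysis of a path with a single peak. Section~\ref{s:3} derives the four results from these. The letters $C,c$ stand for positive constants whose values may vary.

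\section{The cluster seen from a typical particle}\label{s:2}
We use the following classical facts about the Bessel-3 process $R$ (see~\cite{RY,Wil}).
\begin{itemize}
\item \emph{Williams' decomposition.} If $R_0=b>0$, the overall minimum of $R$ is uniform on $(0,b)$. Given its value $i$, the path is a Brownian motion until it hits $i$, and afterwards $i$ plus an independent Bessel-3 process started from $0$.
\item \emph{Williams' time reversal.} A Brownian motion started from $a>0$, stopped at $0$ and reversed in time, is a Bessel-3 process started from $0$ and stopped at its last visit to $a$.
\item \emph{The Dvoretzky--Erd\H os test.} Almost surely $\sup_s(s^{1/3}-R_s)<\infty$.
\item If $R_0=x\ge0$ and $f\ge0$, then
\begin{equation}\label{e:Bes}
\bbE\int_0^\infty f(R_s)\,\rmd s=\int_0^\infty\frac{2y^2}{x\vee y}f(y)\,\rmd y,
\qquad
\bbP\Big(\inf_{s\ge s_0}R_s\le y\Big)\le y\,\bbE R_{s_0}^{-1}\le\frac y{\sqrt{s_0}} .
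\end{equation}
\end{itemize}

\subsection{Bounds for the maximum and the level sets}
The centered maximum has exponential tails, uniformly in time (see~\cite{Bram} and~\cite[Section~2]{CHL19}). For all $t\ge0$ and $y\in\bbR$,
\begin{equation}\label{e:max}
\bbP(\wh h^*_t\ge y)\le C\rme^{-y},\qquad\bbP(\wh h^*_t\le-y)\le C\rme^{-cy}.
\end{equation}

\begin{lem}\label{l:sqrt}
For all $t\ge0$ and $y\in\bbR$ we have $\bbE\sqrt{\cE_t([-y,\infty))}\le C\sqrt{1+y^+}\,\rme^{y/\sqrt2}$. Also $\bbE\sqrt Z<\infty$.
\end{lem}

\begin{proof}
Write $N:=\cE_t([-y,\infty))$. For $t\le1$ it is enough to note that $\bbE N\le\rme^{\sqrt2y}\,\bbE\sum_x\rme^{\sqrt2\bar h(x)}=\rme^{\sqrt2y}$.

For $t\ge1$ the mean density of $\cE_t$ at $w$ is at most $t\rme^{-\sqrt2w}$. Let $j\ge w^+$. By Lemmas~3.1 and~3.4 of~\cite{CHL19}, given that the spine in the many-to-one formula ends at centered height $w$, the event $\{\wh h^*_t\le j\}$ has probability at most $C(j+1)(j-w+1)/t$. Integrating over $w\in[-y,j]$ gives
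\[
\bbE\big(N;\,\wh h^*_t\le j\big)\le C(j+1)^2(1+y^+)\rme^{\sqrt2y},\qquad j\ge0 .
\]
Split $\bbE\sqrt N$ according to the events $\{\wh h_t^*\le0\}$ and $\{j-1<\wh h^*_t\le j\}$, $j=1,2,\dots$. The Cauchy--Schwarz inequality and~\eqref{e:max} bound the $j$-th term by $C(j+1)\rme^{-j/2}\sqrt{1+y^+}\,\rme^{y/\sqrt2}$, which is summable. The last claim follows from~\eqref{e:Flath} and Fatou's lemma.
\end{proof}

\subsection{Decorated paths and the change of root}
Let $B$ be a continuous path with $B_0=0$, and put $\wh B_s:=B_s-\ell_s$. To \emph{decorate} $B$, take a Poisson process $(\sigma_k)$ of rate $2$ on $\bbR_+$ and BBMs $h^k$, all independent of each other and of $B$. Objects built from $h^k$ carry the superscript $k$. For a \emph{horizon} $r\in(0,\infty]$ define
\[
\Xi_r:=\delta_0+\sum_{\sigma_k<r}\cE^k_{\sigma_k}\big(\cdot-\wh B_{\sigma_k}\big),\qquad\Xi:=\Xi_\infty .
\]
Let $M$ be the highest atom of $\Xi_r$. Let $\tau$ be the time $\sigma_k$ which produced it, with $\tau=0$ if it is the atom at the origin. Put
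\[
V:=\frac1{\sqrt2}\sum_{\sigma_k<r}Z^k\rme^{\sqrt2(\wh B_{\sigma_k}-M)} .
\]
The horizon used in $M$, $\tau$ and $V$ will be clear from the context.

A particle $x\in L_r$ determines a decorated path with horizon $r$. The path is $B_s=\bar h(x_{r-s})-\bar h(x)$, and the decorations are the subtrees leaving the line of descent of $x$, observed up to time $r$. Then $B_r=-\bar h(x)$ and $\Xi_r=\sum_{x'\in L_r}\delta_{h(x')-h(x)}$. The spinal decomposition (see~\cite[Section~4]{ABBS}), read backwards in time, says that for $F\ge0$,
\begin{equation}\label{e:m21}
\bbE\sum_{x\in L_r}\rme^{\sqrt2\bar h(x)}F(\text{decorated path of }x)=\bbE\,F(\text{decorated Brownian motion on }[0,r]).
\end{equation}

For $a>0$, let $\bbQ_a$ be the law of the following decorated path with infinite horizon. The path is a Brownian motion until it hits $a$, and afterwards $a$ minus an independent Bessel-3 process started from $0$. Define the $\sigma$-finite measure
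\[
\bbW:=\int_0^\infty\bbQ_a\,\rmd a .
\]
By~\eqref{e:max} and the Borel--Cantelli lemma, $\bbW$-almost everywhere $\Xi$ has finitely many atoms above any level. These atoms are distinct. In our normalization, Theorem~2.3 of~\cite{ABBS} states that
\begin{equation}\label{e:ABBS}
c_\circ:=\bbW(M=0)\in(0,\infty),\qquad\nu=c_\circ^{-1}\,\bbW(\Xi\in\cdot\,;\,M=0).
\end{equation}
Indeed, the exponential weight given to the path in that theorem is the conditional probability of $\{M=0\}$ given $B$. The thinned and conditioned decorations there have the law of ours given $B$ and $\{M=0\}$.

For a point measure $\zeta$, write $\zeta^y:=\zeta(\cdot+y)$ for $\zeta$ seen from $y$.

\begin{lem}[Change of root]\label{l:root}
Let $\cC\sim\nu$. For every measurable $F\ge0$,
\[
\bbE\int\rme^{\sqrt2y}F(\cC^y)\,\cC(\rmd y)=c_\circ^{-1}\,\bbW\big[F(\Xi)\big].
\]
\end{lem}

\begin{proof}
Fix $r<\infty$. By Williams' decomposition, the restriction of $\bbW$ to $\{\sup B<b\}$ gives $B$ the measure $b\,\bbP(b-R\in\cdot)$, where $R_0=b$. The process $R$ is the Doob transform, by the function $x\mapsto x$, of Brownian motion killed at $0$. Hence, for path functionals $F_1,F_2\ge0$ and a Brownian motion $W$,
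\[
\bbW\big[F_1(B_{[0,r]})F_2(B_{r+\cdot}-B_r);\,\sup B<b\big]
=\bbE\Big[F_1(W_{[0,r]})\,f_2(b-W_r);\,\max_{[0,r]}W<b\Big],
\]
where $f_2(x):=\bbW[F_2(B);\sup B<x]$. Monotone convergence as $b\to\infty$ yields
\begin{equation}\label{e:Markov}
\bbW\big[F_1(B_{[0,r]})F_2(B_{r+\cdot}-B_r)\big]=\bbE\big[F_1(W_{[0,r]})\big]\,\bbW[F_2(B)] .
\end{equation}

Write $\Xi=\Xi_r+\Upsilon(\cdot-B_r)$. The measure $\Upsilon$ depends only on the increments and decorations after time $r$. By~\eqref{e:Markov} we may keep $\Upsilon$ fixed and apply~\eqref{e:m21} to the part before time $r$. Take a BBM independent of $\Upsilon$ and put $\zeta:=\Upsilon+\sum_{x\in L_r}\delta_{\bar h(x)}$. When the root is $x$, the measure $\Xi$ becomes $\zeta^{\bar h(x)}$. For $G\ge0$ we therefore get
\begin{align*}
\bbW\int\rme^{\sqrt2y}G(\Xi,\Xi^y)\,\Xi_r(\rmd y)
&=\bbW\Big[\bbE\sum_{x,x'\in L_r}\rme^{\sqrt2\bar h(x')}G\big(\zeta^{\bar h(x)},\zeta^{\bar h(x')}\big)\Big]\\
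&=\bbW\int G(\Xi^y,\Xi)\,\Xi_r(\rmd y).
\end{align*}
In the middle expression $\bbW$ integrates over $\Upsilon$. The first equality uses $x$ as the root and the second uses $x'$.

Let $r\to\infty$ by monotone convergence, and take $G(\zeta,\zeta')=1_{\{\max\zeta=0\}}F(\zeta')$, where $\max\zeta$ is the highest atom. By~\eqref{e:ABBS} the left side is $c_\circ$ times the expectation in the lemma. On the right side only the atom $y=M$ contributes, and we obtain $\bbW[F(\Xi)]$.
\end{proof}

\subsection{Decorated paths with a single peak}
In the next lemma the paths are deterministic and only the decorations are random.

\begin{lem}\label{l:peak}
Let $B^n$ be paths with horizons $r_n\le\infty$, let $\theta_n<r_n$, and put $H_n:=\wh B^n_{\theta_n}$. Assume that $\theta_n$, $r_n-\theta_n$ and $H_n$ tend to infinity. Assume also that $\omega_n(s):=B^n_{\theta_n+s}-B^n_{\theta_n}$ converges pointwise to some $\omega:\bbR\to\bbR$, and that for a constant $C_0$,
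\begin{equation}\label{e:env}
\omega_n(s)\le C_0-|s|^{1/3}\qquad\text{for all }n\text{ and }s\in[-\theta_n,r_n-\theta_n).
\end{equation}
Then the following hold for the decorated paths.
\begin{enumerate}
\item[\rm(i)] The variables $\tau-\theta_n$ are tight, and $(M-H_n,V)$ converges in law. The limit law $\pi_\omega$ depends only on $\omega$, and its second marginal is standard exponential.
\item[\rm(ii)] If $y_n\to\infty$ and $y_n=O(\sqrt{\theta_n})$, then for every $b>0$,
\[
\sup_{|w-y_n|\le b}\bigg|\frac{\Xi_{r_n}([M-w,\infty))}{D(w)}-\kappa V\rme^{-y_n^2/(2\theta_n)}\bigg|\ \overset{\bbP}{\longrightarrow}\ 0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take one Poisson process $(s_k)$ of rate $2$ on $\bbR$ and one family of BBMs $h^k$. Decorate $B^n$ with $h^k$ at time $\theta_n+s_k$ whenever this time lies in $[0,r_n)$. Put $e_n(s):=\wh B^n_{\theta_n+s}-H_n$, with the value $-\infty$ if $\theta_n+s\notin[0,r_n)$. Then $e_n(s)\to\omega(s)$. Since $\ell_\theta-\ell_{\theta+s}\le\frac3{2\sqrt2}\log(1+|s|)$, assumption~\eqref{e:env} gives
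\[
e_n(s)\le\bar e(s):=C-\tfrac12|s|^{1/3}.
\]
Almost surely $\sum_k\rme^{\bar e(s_k)/\sqrt2}<\infty$, and we condition on such a realization of $(s_k)$. As $\bbE\sqrt Z<\infty$, the sum $\sum_kZ^k\rme^{\sqrt2\bar e(s_k)}$ is almost surely finite. By dominated convergence,
\begin{equation}\label{e:q}
\sqrt2\,V\rme^{\sqrt2(M-H_n)}=\sum_kZ^k\rme^{\sqrt2e_n(s_k)}\longrightarrow q:=\sum_kq_k\in(0,\infty),
\qquad q_k:=Z^k\rme^{\sqrt2\omega(s_k)} .
\end{equation}

(i) Relative to $H_n$, the top of the $k$-th decoration is at $u_{n,k}:=e_n(s_k)+\wh h^{k*}_{\theta_n+s_k}$. The pairs $(u_{n,k},q_k)$ are independent over $k$. By~\eqref{e:LS} they converge in law to pairs $(u_k,q_k)$ with $\bbP(u_k\le u\,|\,q_k)=\exp(-q_k\rme^{-\sqrt2u}/\sqrt2)$. By~\eqref{e:max}, for each $u\in\bbR$,
\[
\sup_n\bbP\Big(\max_{|s_k|>J}u_{n,k}\ge u\Big)\le C\sum_{|s_k|>J}\rme^{\bar e(s_k)-u}\longrightarrow0\qquad\text{as }J\to\infty .
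\]
The atom at the origin has relative height $-H_n\to-\infty$. Hence $\tau-\theta_n$ is tight and $(M-H_n,q)\Rightarrow(u_*,q)$, where $u_*:=\max_ku_k$. Multiplying the conditional distribution functions gives
\[
\bbP(u_*\le u\,|\,q)=\exp\big(-q\rme^{-\sqrt2u}/\sqrt2\big).
\]
So $q\rme^{-\sqrt2u_*}/\sqrt2$ is standard exponential. By~\eqref{e:q} it is the limit of $V$, jointly with $M-H_n$. Averaging over $(s_k)$ proves~(i).

(ii) We first show that for fixed $b'\in\bbR$,
\begin{equation}\label{e:count}
\frac{\Xi_{r_n}([H_n-y_n-b',\infty))}{D(y_n)\rme^{-y_n^2/(2\theta_n)}}\ \overset{\bbP}{\longrightarrow}\ C_\star\,q\,\rme^{\sqrt2b'} .
\end{equation}
The $k$-th decoration contributes $\cE^k_{\theta_n+s_k}([-y_n-b'-e_n(s_k),\infty))$ to the numerator. By~\eqref{e:Flath}, its contribution to the ratio tends to $C_\star q_k\rme^{\sqrt2b'}$ in probability. Now consider the total contribution to the ratio from $|s_k|>J$. By Lemma~\ref{l:sqrt} and subadditivity, its square root has mean at most $C\sum_{|s_k|>J}\rme^{\bar e(s_k)/\sqrt2}$ for all large $n$. Letting $J\to\infty$ proves~\eqref{e:count}.

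Both sides of~\eqref{e:count} increase in $b'$ and the right side is continuous. The convergence is therefore uniform over compact sets of $b'$. Since $M-H_n$ is tight, we may substitute $b'=w-y_n-(M-H_n)$. Then~(ii) follows from~\eqref{e:q} and $D(w)\sim D(y_n)\rme^{\sqrt2(w-y_n)}$.
\end{proof}

\section{Proof of Main Results}\label{s:3}
\subsection{Proof of Proposition~\ref{p:main}}
Write $\Psi_v:=\big(\Xi([M-\lambda_iv,\infty))/D(\lambda_iv)\big)_{i\le d}$ and $\mathbf Y:=(Y_{\lambda_i})_{i\le d}$. The proposition rests on two lemmas.

\begin{lem}\label{l:Qa}
There is a real random variable $\Delta$, defined jointly with $\mathbf Y$, with the following property. If $a,v\to\infty$ and $v/a\to1$, then under $\bbQ_a$,
\[
\big(M-a+\ell_{a^2},\ \Psi_v\big)\Longrightarrow(\Delta,\mathbf Y).
\]
\end{lem}

\begin{lem}\label{l:const}
The constant in~\eqref{e:ABBS} is $c_\circ=1/\kappa$.
\end{lem}

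\begin{proof}[Proof of Proposition~\ref{p:main}]
By~\eqref{e:mom} we may assume $0\le\phi\le1$. Denote the left side of~\eqref{e:profile} by $\Sigma_v(\phi)$. Apply Lemma~\ref{l:root} to the functional $F(\Xi)=\rme^{\sqrt2(M-v)}1_{\{M\le v\}}\phi(\Psi_v)$. The highest atom of $\cC^y$ is $-y$, so with Lemma~\ref{l:const} we get
\[
\Sigma_v(\phi)=\kappa\int_0^\infty\bbQ_a\big[\rme^{\sqrt2(M-v)}\phi(\Psi_v);\,M\le v\big]\,\rmd a .
\]
Substitute $a=v+\ell_{v^2}+x$. For fixed $x\in\bbR$, Lemma~\ref{l:Qa} gives $(M-v,\Psi_v)\Rightarrow(\Delta+x,\mathbf Y)$. By Fatou's lemma, the portmanteau theorem and Tonelli's theorem,
\[
\liminf_{v\to\infty}\Sigma_v(\phi)\ge\kappa\int_\bbR\bbE\big[\rme^{\sqrt2(\Delta+x)}\phi(\mathbf Y);\,\Delta+x<0\big]\rmd x=C_\star\bbE\phi(\mathbf Y).
\]
The same bound holds for $1-\phi$, while $\Sigma_v(\phi)+\Sigma_v(1-\phi)\to C_\star$ by~\eqref{e:mom}. This proves~\eqref{e:profile}.

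Since $Y$ has no atoms, the case $d=1$, $\lambda_1=1$ extends to the bounded functions $1_{\{y>\delta\}}$ and $y^{-1}1_{\{y>\delta\}}$. These give the two limits in~\eqref{e:tail}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Qa}]
Let $(R_s)_{s\ge0}$ and $(R_{-s})_{s\ge0}$ be independent Bessel-3 processes started from $0$. Let $\theta_a:=\sup\{s\ge0:R_{-s}=a\}$. By Williams' time reversal, $B_s:=a-R_{s-\theta_a}$ has the law of the path under $\bbQ_a$. The variable $g_a:=a/\sqrt{\theta_a}$ has the law of $|\bfg|$. Put $H_a:=a-\ell_{\theta_a}$.

For almost every $R$, the function $\omega=-R$ satisfies~\eqref{e:env} with some $C_0$. So Lemma~\ref{l:peak} applies, with $y_n=\lambda_iv$, along every sequence $a\to\infty$ on which $\log g_a$ stays bounded. The variables $\log g_a$ are tight. It follows that for bounded continuous $F$,
\begin{equation}\label{e:cond}
\bbE\big(F(M-H_a,V)\,\big|\,R\big)\overset{\bbP}{\longrightarrow}\int F\,\rmd\pi_{-R},
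\qquad
\Psi_v-\big(\kappa V\rme^{-\lambda_i^2g_a^2/2}\big)_{i\le d}\overset{\bbP}{\longrightarrow}0 .
\end{equation}

Now $g_a$ is the functional $g_1$ evaluated at the rescaled path $(a^{-1}R_{a^2s})_s$. Brownian scaling is mixing, because it acts as the time shift of a stationary Ornstein--Uhlenbeck process. Hence $\bbE[f(g_a)G(R)]\to\bbE f(|\bfg|)\,\bbE G(R)$ for bounded measurable $f$ and $G$. Take $G(R)=\int F\,\rmd\pi_{-R}$ and use~\eqref{e:cond}. We obtain
\[
(g_a,\,M-H_a,\,V)\Longrightarrow(|\bfg|,\,\Delta',\,\bfe),
\]
where $\bfg$ is independent of $(\Delta',\bfe)$ and $\bfe$ is standard exponential. The lemma follows with $\Delta:=\Delta'+\frac3{\sqrt2}\log|\bfg|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:const}]
By Lemma~\ref{l:root} with $F(\Xi)=1_{\{M\le w\}}$, integration by parts and~\eqref{e:mom},
\[
c_\circ^{-1}\bbW(M\le w)=\rme^{-\sqrt2w}\,\bbE|\cC|_w+\sqrt2\int_0^w\rme^{-\sqrt2x}\,\bbE|\cC|_x\,\rmd x\sim\kappa w\qquad\text{as }w\to\infty .
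\]
It remains to show that $\bbW(M\le w)\sim w$. By Lemma~\ref{l:Qa}, $M/a\to1$ in probability under $\bbQ_a$. Bounded convergence then gives $\int_0^{2w}\bbQ_a(M\le w)\,\rmd a\sim w$.

For $a>2w$, use the construction in the previous proof and let $\sigma_k$ be the first decoration time after $\theta_a$. Then
\[
M\ge a-R_{\sigma_k-\theta_a}-\ell_{\sigma_k}+\wh h^{k*}_{\sigma_k}.
\]
The gap $\sigma_k-\theta_a$ is exponential and independent of $R$, and $\bbP(\theta_a>s)\le a/\sqrt s$. With~\eqref{e:max}, this shows that each of $R_{\sigma_k-\theta_a}$, $\ell_{\sigma_k}$ and $-\wh h^{k*}_{\sigma_k}$ is at least $a/6$ with probability at most $C\rme^{-ca}$. Thus $\bbQ_a(M\le a/2)\le C\rme^{-ca}$, and the integral over $a>2w$ tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t:as}}
As in~\cite{CHL21,HLW24}, we condition on $Z$ and use the first two moments of Poisson sums.

\begin{proof}[Proof of Theorem~\ref{t:as}]
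Fix $\epsilon>0$, and let $v\to\infty$ first along $\epsilon\mathbb N$. For $0<\beta<\alpha\le1$ and $\delta\ge0$, let $Q^\beta_v(\alpha,\delta)$ be the part of $Q_v(\alpha,\delta)$ coming from tips $u\le-\beta v$. By~\eqref{e:tail} and~\eqref{e:mom},
\begin{align*}
\bbE\big(Q^\beta_v(\alpha,\delta)\,\big|\,Z\big)
&=Z\rme^{\sqrt2v}\int_{(1-\alpha)v}^{(1-\beta)v}\rme^{-\sqrt2w}\,\bbE\big(|\cC|_w;\,|\cC|_w>\delta D(w)\big)\rmd w\\
&\sim C_\star Z(\alpha-\beta)\Phi(\delta)D(v),\\
{\rm Var}\big(Q^\beta_v(\alpha,\delta)\,\big|\,Z\big)
&\le Z\int_{-v}^{-\beta v}\rme^{-\sqrt2u}\,\bbE|\cC|^2_{v+u}\,\rmd u\le CZ(v+1)\rme^{2\sqrt2v-\sqrt2\beta v}.
\end{align*}
By Chebyshev's inequality and the Borel--Cantelli lemma, $Q_v^\beta(\alpha,\delta)$ is almost surely asymptotic to its conditional mean. The almost sure form of~\eqref{e:LLN} then controls the remaining tips:
\[
0\le Q_v(\alpha,\delta)-Q^\beta_v(\alpha,\delta)\le\cE([-v,\infty))-Q_v^\beta(1,0)\sim\beta\,C_\star ZD(v).
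\]
Letting $\beta\to0$ we find that almost surely
\begin{equation}\label{e:Qas}
Q_v(\alpha,\delta)\sim C_\star Z\alpha\Phi(\delta)D(v).
\end{equation}
For $\alpha<1$ and $\delta>0$, the variable $P_v(\alpha,\delta)$ is Poisson given $Z$. By~\eqref{e:tail} its mean is
\begin{equation}\label{e:Pas}
Z\int_{-\alpha v}^\infty\rme^{-\sqrt2u}\,\bbP\big(|\cC|_{v+u}>\delta D(v+u)\big)\rmd u
\sim\frac{\Lambda(\delta)}{(1-\alpha)v}\cdot\frac{Z\rme^{\sqrt2\alpha v}}{\sqrt2}.
\end{equation}
The mean grows exponentially, so $P_v(\alpha,\delta)$ is almost surely asymptotic to it along $\epsilon\mathbb N$.

To pass to real $v$, let $\alpha<1$ and let $v'\le v\le v''$ with $v',v''$ consecutive in $\epsilon\mathbb N$. For large $v$ and all $u\ge-\alpha v''$ we have $D(v''+u)\le\rme^{2\epsilon}D(v'+u)$. Hence
\[
Q_{v'}(\alpha,\rme^{2\epsilon}\delta)\le Q_v(\alpha,\delta)\le Q_{v''}(\alpha,\rme^{-2\epsilon}\delta),
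\]
and the same holds for $P$. Since $\Phi$ and $\Lambda$ are continuous, letting $\epsilon\to0$ extends both asymptotics to real $v$. The case $\alpha=1$ of~\eqref{e:Qas} follows by letting $\alpha\uparrow1$ in
\[
0\le Q_v(1,\delta)-Q_v(\alpha,\delta)\le\cE([-v,\infty))-Q_v(\alpha,0).
\]
Finally, $\Phi(0)=1$, and $P_v(\alpha,0)\sim Z\rme^{\sqrt2\alpha v}/\sqrt2$ by the strong law for the Poisson process. So~\eqref{e:Qas} and~\eqref{e:Pas} give~\eqref{e:as}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fin}}
As in~\cite{Flath}, we condition on the population at an early time. In place of a second moment we use a bound under a size-biased law, in the spirit of~\cite{LPP}.

In both regimes $v=O(\sqrt t)$. Put $f_t:=C_\star D(v)\rme^{-v^2/(2t)}$. Fix $t_0>0$, write $t':=t-t_0$, and take $t$ so large that $r_t<t'$. Each cluster then descends from a single particle of $L_{t_0}$.

Condition on $\cF_{t_0}$ and consider $y\in L_{t_0}$ with $A:=-\bar h(y)>0$. Let $S^y_t$ be the number of descendants of $y$ in $L_t$ with $\wh h\ge-v$, divided by $f_t$. Call such a descendant $x$ \emph{good} if
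\[
\bar h(x_s)<-\ell_t\,(s-t_0)/t'\qquad\text{for all }s\in[t_0,t].
\]
Let $n_t(A)$ be the conditional mean number of good descendants. Define a probability measure $\bbP^A_t$, on subtrees of $y$ with a marked particle $x$, by
\[
\bbE^A_tF(x):=\frac1{n_t(A)}\,\bbE\Big(\sum_{x\text{ good}}F(x)\,\Big|\,\cF_{t_0}\Big).
\]

\begin{lem}\label{l:mass}
As $t\to\infty$, we have $n_t(A)/f_t\to C_\diamond A\rme^{-\sqrt2A}$ and $\limsup\bbE^A_t\sqrt{S^y_t}\le C/A$. The constant $C$ does not depend on $A$ or $t_0$.
\end{lem}

\begin{lem}\label{l:marks}
Under $\bbP^A_t$, the law of $\chi_t(x)$ converges to $\mu$ as $t\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:fin}]
We may assume $0\le\phi\le1$. Let $S_t(\phi):=f_t^{-1}\sum_{\wh h(x)\ge-v}\phi(\chi_t(x))$ and $\mu(\phi):=\int\phi\,\rmd\mu$. Work on the event that $A_{t_0}:=-\max_{L_{t_0}}\bar h$ is positive. For $\epsilon>0$ and $y\in L_{t_0}$ put
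\[
X^y_t:=1_{\{S^y_t\le\epsilon\}}\,f_t^{-1}\sum_{x\text{ good descendant of }y}\phi(\chi_t(x)).
\]
Given $\cF_{t_0}$, these variables are independent and lie in $[0,\epsilon]$. Their sum $X_t$ is at most $S_t(\phi)$. The two lemmas and Markov's inequality give
\[
\liminf_{t\to\infty}\bbE(X_t\,|\,\cF_{t_0})\ge Z_{t_0}\Big(\mu(\phi)-\frac C{A_{t_0}\sqrt\epsilon}\Big),
\qquad
\limsup_{t\to\infty}{\rm Var}(X_t\,|\,\cF_{t_0})\le\epsilon Z_{t_0}.
\]
Apply Chebyshev's inequality conditionally. Then let $t_0\to\infty$, so that $Z_{t_0}\to Z$ and $A_{t_0}\to\infty$. For each $\eta>0$ we obtain
\[
\limsup_{t\to\infty}\bbP\big(S_t(\phi)<Z\mu(\phi)-2\eta\big)\le\bbE\big[1\wedge(\epsilon Z/\eta^2)\big].
\]
The right side tends to $0$ with $\epsilon$. The same lower bound holds for $1-\phi$, and $S_t(\phi)+S_t(1-\phi)\to Z$ in probability by~\eqref{e:Flath}. Hence $S_t(\phi)\to Z\mu(\phi)$ in probability, and dividing by $S_t(1)$ proves the limit.

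In case~(a), Williams' decomposition shows that $I$ is uniform and that, given $I$, the time $\Theta$ is a Brownian hitting time of $1-I$. So $\Theta=(1-I)^2/\bfg^2$ with $\bfg$ independent of $I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mass}]
Apply~\eqref{e:m21} to the subtree of $y$, with horizon $t'$. If $z:=\wh h(x)$, then $B_{t'}=\ell_t-A-z$. The distance to the barrier at time $t-s$ is
\[
U_s:=-z-B_s+\ell_ts/t',\qquad\text{so that }U_0=-z,\quad U_{t'}=A .
\]
The particle $x$ is good exactly when $z\ge-v$ and $U>0$ on $[0,t']$. Let $p_s$ be the centered Gaussian density of variance $s$. By the reflection principle, the mean density of good particles at $z\in[-v,0)$ is
\begin{multline*}
\rme^{\sqrt2(\ell_t-A-z)}\,p_{t'}(\ell_t-A-z)\big(1-\rme^{-2A|z|/t'}\big)\\
=(1+o(1))\sqrt{2/\pi}\,A\rme^{-\sqrt2A}\,|z|\,\rme^{\sqrt2|z|-z^2/(2t)},
\end{multline*}
uniformly in $z$. Integrating and using $C_\star C_\diamond=\pi^{-1/2}$ gives the first claim.

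The same computation describes $\bbP^A_t$. The variable $z+v$ is tight. Given $z$, the process $U$ is a Bessel-3 bridge from $|z|$ to $A$, and the decorations are unconditioned. The centered heights of the descendants of $y$ are the atoms of $\Xi_{t'}(\cdot-z)$, and those in the cluster of $x$ are the atoms of $\Xi_{r_t}(\cdot-z)$. We record two further facts, valid for large $t$.

First, a decoration born at time $s$ appears among the centered heights as a copy of $\cE_s$ shifted by
\begin{equation}\label{e:shift}
z+\wh B_s=-U_s+\ell_ts/t'-\ell_s\le1-U_s .
\end{equation}
The inequality holds because $\ell_s/s$ decreases on $[\rme,\infty)$, while $\ell_t-\ell_{t'}$ and $\ell_t/t'$ tend to $0$.

Second, $U$ is the norm of a three-dimensional Brownian bridge with a random endpoint of norm $A$. Each half of such a bridge has density at most $2^{3/2}\rme^{(|z|+A)^2/(2t')}\le C$ with respect to free Brownian motion. Hence
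\begin{equation}\label{e:half}
\begin{gathered}
\text{given $z$, the laws of $(U_s)_{s\le t'/2}$ and $(U_{t'-s})_{s\le t'/2}$ are at most $C$ times}\\
\text{those of Bessel-3 processes started from $|z|$ and from $A$, respectively.}
\end{gathered}
\end{equation}

By subadditivity of the square root, Lemma~\ref{l:sqrt} and~\eqref{e:shift}, followed by~\eqref{e:half} and~\eqref{e:Bes},
\[
\bbE^A_t\sqrt{S^y_t}\le f_t^{-1/2}+C\,\bbE^A_t\int_0^{t'}\rme^{-U_s/\sqrt2}\,\rmd s
\le f_t^{-1/2}+C\,\bbE_t^A\big(1\wedge|z|^{-1}\big)+\frac CA .
\]
The first two terms tend to zero, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:marks}]
Since $z+v$ is tight, we may condition on $z=z_t$ with $z_t+v$ bounded. In case~(b) put $r:=r_t$ and $T_0:=T$. In case~(a) fix $T_0\in(0,\infty)$ and put $r:=T_0v^2$. Let $\chi^r$ be the vector $\chi_t(x)$ computed with radius $r$ in place of $r_t$. With $M$ and $\tau$ taken at horizon $r$,
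\begin{equation}\label{e:chi}
\chi^r=\bigg(\frac{-z-M}v,\ \frac\tau{v^2},\ \frac{\Xi_r([M-w,\infty))}{D(w)}\bigg),\qquad w:=v+z+M .
\end{equation}

\emph{Step 1: the rescaled path.} Let $\beta_s:=B_{rs}/\sqrt r$ for $s\in[0,1]$. Its density with respect to Wiener measure is
\[
1_{\{\min_{[0,r]}U>0\}}\,\frac{p_{t'-r}(\ell_t-A-z-B_r)}{p_{t'}(\ell_t-A-z)}\cdot\frac{1-\rme^{-2AU_r/(t'-r)}}{1-\rme^{-2A|z|/t'}} .
\]
Put $b:=T_0^{-1/2}$ and $\gamma:=\lim r/t=T_0/T'\in[0,1)$. For almost every path, the density converges to
\[
1_{\{\max\beta<b\}}\,\frac{b-\beta_1}{b\,(1-\gamma)^{3/2}}\exp\Big(\frac{\gamma b^2}2-\frac{\gamma(b-\beta_1)^2}{2(1-\gamma)}\Big).
\]
This is the probability density under which $b-\beta$ is the initial part of a Bessel-3 bridge from $b$ to $0$ of duration $1/\gamma$. By Scheff\'e's lemma, the law of $\beta$ converges in total variation to a law which is absolutely continuous with respect to Wiener measure. Let $\vartheta$ be the time of the maximum of $\beta$. By scaling, $(1-\sqrt{T_0}\,\beta_\vartheta,\,T_0\vartheta)$ converges in law to the pair $(I,\Theta)$, defined with $T_0$ in place of $T$.

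\emph{Step 2: the peak.} Put $\theta:=r\vartheta$ and $H:=\wh B_\theta$. Under Wiener measure and given $\vartheta$, the two paths $\beta_\vartheta-\beta_{\vartheta\pm s}$ are independent Brownian meanders~\cite{Den}. Their laws are absolutely continuous with respect to those of Bessel-3 processes started from $0$~\cite{Imh}. The latter are invariant under scaling and obey the Dvoretzky--Erd\H os bound.

Together with Step~1, this gives the following for each $\eta>0$. There are constants $C_0,c>0$ and a compact set $\mathcal K\subset C(\bbR)$ of functions satisfying $\omega(s)\le C_0-|s|^{1/3}$, such that for large $t$, with probability at least $1-\eta$:
\begin{itemize}
\item the function $s\mapsto B_{\theta+s}-B_\theta$ on $[-\theta,r-\theta]$ is the restriction of an element of $\mathcal K$;
\item the numbers $\vartheta$, $1-\vartheta$ and $\beta_\vartheta$ lie in $[c,1/c]$.
\end{itemize}
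Every sequence of such paths with $t\to\infty$ has a subsequence to which Lemma~\ref{l:peak} applies, with $y_n=H_n$. The limit law of $V$ is the same along all these subsequences.

Since $\eta$ is arbitrary, $M-H$ and $\tau-\theta$ are tight, and the conditional law of $V$ given the path tends in probability to the standard exponential law. Also $w-H$ is tight, so the last coordinate of~\eqref{e:chi} differs from $\kappa V\rme^{-H^2/(2\theta)}$ by a term which tends to $0$ in probability. As $H=\sqrt r\,\beta_\vartheta+O(\log v)$, Step~1 shows that the law of $\chi^r$ converges to $\mu$, defined with $T_0$ in place of $T$. This proves the lemma in case~(b).

\emph{Step 3: removing the cutoff in case~(a).} We have $\chi^r=\chi_t(x)$ unless a decoration born in $[r,r_t)$ reaches centered height $-v$. Since $v^2=o(t-r_t)$, for large $t$ all these times are at distance at least $T_0v^2$ from both $0$ and $t'$. By~\eqref{e:half} and~\eqref{e:Bes},
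\[
\bbP^A_t\Big(\min_{[r,r_t]}U\le2v\,\Big|\,z\Big)\le C/\sqrt{T_0}.
\]
Consider next the decorations born at times $s$ with $U_s>2v$. By~\eqref{e:shift}, \eqref{e:max}, \eqref{e:half} and~\eqref{e:Bes}, the mean number of them which reach $-v$ is at most
\[
C\,\bbE^A_t\Big(\int_0^{t'}\rme^{v-U_s}1_{\{U_s>2v\}}\rmd s\,\Big|\,z\Big)\le C\int_{2v}^\infty u\,\rme^{v-u}\,\rmd u\longrightarrow0 .
\]
So the probability that $\chi^r\ne\chi_t(x)$ is at most $C/\sqrt{T_0}+o(1)$. A Bessel-3 process attains its overall minimum before time $T_0$ with probability tending to one as $T_0\to\infty$. Letting $T_0\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rank}}
Let $\xi:=|\cC|_{\bfe/\sqrt2}$, with $\cC\sim\nu$ independent of $\bfe$. For $\rho>0$, let $S_\rho$ be the sum of a Poisson$(\rho)$ number of independent copies of $\xi$.

Given $Z$, the number of tips above $-v$ is Poisson with mean $\rho=Z\rme^{\sqrt2v}/\sqrt2$. Their distances to $-v$ are independent exponentials of rate $\sqrt2$. So the contributions of the clusters to $\cE([-v,\infty))$ are distributed as the terms of $S_\rho$, and $v$ enters only through $\rho$.

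We use Theorem~1.4 of~\cite{MRR}, in the form recorded in~\cite[Section~1.1]{HLW25}. Let $\cE_\circ$ be defined like $\cE$, with $Z$ replaced by $1$. Then for some real constant $C'$,
\[
\rme^{-\sqrt2v}\cE_\circ([-v,\infty))-C_\star(v+\sqrt2\log v)+C'\Longrightarrow\tfrac{C_\star}{\sqrt2}\cR .
\]
Equivalently, there is $c_0\in\bbR$ such that as $\rho\to\infty$,
\begin{equation}\label{e:MRR}
\frac{S_\rho}{C_\star\rho}-\psi(\rho)\Longrightarrow\cR,\qquad\psi(\rho):=\log\rho+2\log\log\rho+c_0 .
\end{equation}

\begin{lem}\label{l:xi}
There is $c_1\in\bbR$ such that as $n\to\infty$,
\[
\bbP(\xi>n)\sim C_\star/n,\qquad\bbE(\xi;\,\xi\le n)=C_\star\big(\psi(n)+c_1+o(1)\big).
\]
\end{lem}

\begin{proof}
The left side of~\eqref{e:MRR} is infinitely divisible. Its L\'evy measure is $\rho\,\bbP(\xi/(C_\star\rho)\in\cdot)$, and its drift, for truncation at $1$, is $C_\star^{-1}\bbE(\xi;\xi\le C_\star\rho)-\psi(\rho)$. The L\'evy measure of $\cR$ is $x^{-2}\rmd x$ on $(0,\infty)$. By the convergence criterion for infinitely divisible laws~\cite[Theorem~15.14]{Kal}, we have $\rho\,\bbP(\xi>C_\star\rho)\to1$, and the drifts converge. Take $n=C_\star\rho$.
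\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
Condition on $Z$ and put $\rho=Z\rme^{\sqrt2v}/\sqrt2$. Let $J_n$ be the number of terms of $S_\rho$ larger than $n$, and let $S_{\rho,n}$ be the sum of the other terms. Suppose that $n\to\infty$ with $n=o(\rho)$. By Lemma~\ref{l:xi}, $J_n$ is Poisson with mean asymptotic to $C_\star\rho/n$, and ${\rm Var}\,S_{\rho,n}=\rho\,\bbE(\xi^2;\xi\le n)\le C\rho n$. Therefore
\begin{equation}\label{e:J}
\frac{nJ_n}{C_\star\rho}\overset{\bbP}{\longrightarrow}1,\qquad
\frac{S_{\rho,n}}{C_\star\rho}-\psi(n)\overset{\bbP}{\longrightarrow}c_1 .
\end{equation}
Since $\{\xi_k(v)>n\}=\{J_n\ge k\}$, the choice $n=(1\pm\epsilon)C_\star\rho/k$ proves the first claim.

For the second claim, fix $x\in\bbR$ and take $n:=\rme^x(1-\alpha)^{-2}\rho^{1-\alpha}(\log\rho)^{-2\alpha}$. Then
\[
\psi(n)=(1-\alpha)\psi(\rho)+x+\alpha c_0+o(1).
\]
By~\eqref{e:MRR} and~\eqref{e:J},
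\[
\bbP\big(K_\alpha(v)\le J_n\,\big|\,Z\big)=\bbP\big(S_{\rho,n}\le(1-\alpha)S_\rho\big)\longrightarrow\bbP\big((1-\alpha)\cR\ge x+\alpha c_0+c_1\big).
\]
Also $J_n/(\rho\log^2\rho)^\alpha\to C_\star(1-\alpha)^2\rme^{-x}$ in probability. As $x$ is arbitrary and $\cR$ has no atoms, we conclude that, given $Z$,
\[
\frac{K_\alpha(v)}{(\rho\log^2\rho)^\alpha}\Longrightarrow C_\star(1-\alpha)^2\rme^{\alpha c_0+c_1}\rme^{-(1-\alpha)\cR}.
\]
Finally $\rho\log^2\rho\sim\sqrt2\,Zv^2\rme^{\sqrt2v}$. The theorem follows with $C_1=C_\star\rme^{c_1}$ and $C_2=\sqrt2\,\rme^{c_0}$.
\end{proof}

\end{document}
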